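# Sharp and all-order resolvent approximation of graph-like manifolds by quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Post proved that the Neumann Laplacian on a uniform graph-like manifold of thickness $\varepsilon$ converges in the norm resolvent sense to the Kirchhoff Laplacian, with error $O(\varepsilon^{1/2})$ in the standard scaling. We prove an error bound that needs no uniformity assumptions. For regular tubes the bound is two-sided, which gives a necessary and sufficient condition for convergence. With a better isometric identification the error is $O(\varepsilon)$, and this is optimal. We then construct, on any locally finite graph, self-adjoint quantum graph operators $L_n$ with local vertex couplings. Their resolvent error is $O(\varepsilon^2)$, which is again optimal, and $O(\varepsilon^{2n+1})$ at bounded energies.

## 1. Introduction

A graph-like manifold of dimension $d\ge2$ is obtained from a metric graph by replacing edges with thin tubes and vertices with junctions. In the *standard scaling*, the tube thickness and the junction diameter are both of order $\varepsilon$.

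### Known results

Convergence of eigenvalues for compact graphs is proved in [RS, KZ1, EP1]. Post [P1, Theorems 2.13 and 3.1] proved norm resolvent convergence for infinite graphs. He assumed bounded degrees, edge lengths bounded below, and uniform control of the weights and junctions. His rate in the standard scaling is $\varepsilon^{1/2}$, as it is in the later versions with explicit constants [EP2, P2]. For trees with arbitrarily short edges, Saito [S] proved weak convergence.

Better operator-norm rates are known in the *resonant* scaling, where junctions and tubes have comparable volume. For a finite graph with straight tubes, Cherednichenko, Ershova and Kiselev [CEK] obtained $O(\varepsilon)$ for $d\ge3$ and $O(\varepsilon|\log\varepsilon|)$ for $d=2$. Cherednichenko and Wu [CW] recently obtained $O(\varepsilon)$ for periodic three-dimensional networks with one vertex per cell.

For finite graphs with straight tubes and self-similar junctions, there are complete expansions of eigenvalues and eigenfunctions [G], and asymptotics of scattering solutions with energy-dependent vertex conditions [MV]. Corrected Kirchhoff conditions for a single junction appear in [JS].

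### What is new

1. **The exact order of the error.** Theorem 1 bounds the error in Post's theorem by three local quantities, with constant $1$, on every locally finite graph. Under a regularity condition on the tubes alone, the bound is two-sided.
2. **The optimal Kirchhoff rate.** On Post's whole class we double the exponent of $\varepsilon$ (Corollary 4). Graphs with $\inf_e\ell_e=0$ are also covered (Corollary 5).
3. **All orders.** Theorem 2 gives energy-independent models of arbitrary accuracy in operator norm at bounded energies. The constants are explicit, and no finiteness, periodicity or self-similarity is assumed. In the resonant scaling the first model already has error $O(\varepsilon^{2-2/d})$, which is smaller than the errors in [CEK, CW].

The all-order result is for warped product tubes. For curved tubes we reach order $\varepsilon^2$ (Theorem 3).

The averaging operators and cut-off corrections below come from [RS, KZ1, EP1, P1]. We combine them with the Rayleigh–Ritz method, Krylov subspaces as used in model reduction, and Agmon's weighted estimates [A].

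## 2. Setting and results

### 2.1 Geometry

Let $G=(V,E)$ be a countable, locally finite metric graph without isolated vertices, with edge lengths $\ell_e\in(0,\infty]$. Loops and multiple edges are allowed. An infinite edge has one endpoint.

Cut each finite edge at its midpoint. The resulting halves and the infinite edges are called *arms*. An arm $a$ is an interval $I_a$ with $x=0$ at its vertex, and $E_v$ is the set of arms at $v$.

The *tube* over $e$ is $e\times Y_e$ with metric $dx^2+r_e(x)^2g_e$. Here $(Y_e,g_e)$ is compact, connected and of dimension $d-1$, and $r_e$ is positive and continuous on the closed edge. The *junction* $X_v$ is a compact connected Riemannian $d$-manifold of volume $\mu_v$. All boundaries are Lipschitz. We form $X$ by gluing the end sections of the tubes, by bi-Lipschitz maps, to essentially disjoint parts of the $\partial X_v$, called *ports*.

Let $X_a$ be the part of a tube over the arm $a$. Cutting $X$ along the *midsections*, the cross-sections over the midpoints, gives the *stars*
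$$S_v=X_v\cup\bigcup_{a\in E_v}X_a .$$
Let $p(x)$ be the volume of the cross-section at $x$, and let $\rho(x)^{-2}$ be its first nonzero Neumann eigenvalue.

Gradients are taken piece by piece. We write
$$[u]=\|\nabla u\|,\qquad \|u\|_1^2=\|u\|^2+[u]^2 .$$
The space $H^1(X)$ consists of the piecewise $H^1$ functions with matching traces and $\|u\|_1<\infty$. When $\inf\ell_e>0$, cut-offs show that functions of bounded support are dense, so this is the space used in [P1]. Let $A$ be the Neumann Laplacian, defined by the form $[u]^2$ on $H^1(X)$, and put $R=(A+1)^{-1}$.

Let $P$ be the orthogonal projection that averages over each cross-section and over each junction. Put $u^\perp=u-Pu$, and let $u_a$ be the mean of $u$ over the end section $x=0$ of the arm $a$. Averaging commutes with $\partial_x$, so
$$[u]^2=[Pu]^2+[u^\perp]^2. \tag{1}$$

The range of $P$ is
$$\mathcal H_0=\mathcal H_K\oplus\ell^2(V,\mu),\qquad \mathcal H_K=L^2(G,p\,dx).$$
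Thus $\mathcal H_K\subset L^2(X)$ consists of the functions that are constant on cross-sections and zero on junctions. This inclusion is Post's identification operator.

The Kirchhoff Laplacian $K$ in $\mathcal H_K$ is defined by the form $\int_G|f'|^2p\,dx$. Its form domain consists of the continuous functions on $G$ with
$$\mathfrak k(f):=\int_G(|f'|^2+|f|^2)\,p\,dx<\infty .$$
Put $R_K=(K+1)^{-1}$. Resolvents defined on subspaces of $L^2(X)$ are always extended by zero.

Every closed subspace $\mathcal V\subset H^1(X)$ defines, through the form $[u]^2$, a self-adjoint operator in the $L^2$-closure of $\mathcal V$. Let $R_{\mathcal V}$ be its resolvent at $-1$. Then $R_{\mathcal V}F$ is the $H^1$-orthogonal projection of $RF$ onto $\mathcal V$. Hence
$$\langle(R-R_{\mathcal V})F,F\rangle=\|RF-R_{\mathcal V}F\|_1^2=\operatorname{dist}_{H^1}(RF,\mathcal V)^2. \tag{2}$$
The choice $\mathcal V_0=\{u\in H^1(X):u^\perp=0\}$ gives the graph Laplacian $L_0$ with vertex masses $\mu_v$, as in [KZ2, EP1]. We write $R_0$ for its resolvent.

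### 2.2 The exact order of the error

For each arm define
$$N_a=\min\Big\{\int_{I_a}(|\chi'|^2+|\chi|^2)\,p\,dx:\ \chi(0)=1\Big\}.$$
Define $D_a$ in the same way, with the extra condition that $\chi$ vanish at the midpoint. For an infinite arm put $D_a=N_a$. If $p$ is constant, then $N_a=p\tanh|I_a|$ and $D_a=p\coth|I_a|$.

Set
$$\rho_*=\sup_x\rho(x),\qquad \beta=\sup_v\frac{\mu_v}{\sum_{a\in E_v}N_a}.$$
Let $\kappa\in[0,\infty]$ be the least constant such that, for all $v$ and all $u\in H^1(S_v)$,
$$\min_{c\in\mathbb C}\Big(\|u-c\|_{X_v}^2+\sum_{a\in E_v}D_a|u_a-c|^2\Big)\le\kappa\,\|\nabla u^\perp\|_{S_v}^2. \tag{3}$$
The numbers $\rho_*$, $\beta$ and $\kappa$ measure tube thickness, junction volume and junction resistance. Since $\|\nabla u^\perp\|_{S_v}\ge\|\nabla u\|_{X_v}$, Poincaré and trace inequalities on $X_v$ give upper bounds for $\kappa$.

We call the tubes *regular* if there are $\ell_0\in(0,1]$ and $M\ge1$ such that, on every edge,
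$$\ell_e\ge\ell_0,\qquad r_e(x)\le Mr_e(x')\quad\text{for }|x-x'|\le\ell_0 .$$
This places no restriction on the degrees, the $Y_e$ or the junctions.

**Theorem 1.**

(a) For every $X$,
$$0\le R-R_0\le\rho_*^2+\kappa,\qquad \|R-R_K\|\le\rho_*^2+\kappa+\beta+\sqrt\beta .$$

(b) If $\beta<\infty$, there is an isometry $U:\mathcal H_K\to L^2(X)$ such that
$$\|R-UR_KU^*\|\le\rho_*^2+\kappa+\beta,\qquad \|Uf-f\|^2\le2\beta(1+\beta)\,\mathfrak k(f).$$

(c) If the tubes are regular, then, with constants depending only on $d,\ell_0,M$,
$$\|R-R_0\|\asymp\min\{1,\rho_*^2+\kappa\},\qquad \|R-R_K\|\asymp\min\{1,\rho_*^2+\kappa+\sqrt\beta\}.$$
In particular, for a family with uniformly regular tubes, $\|R-R_K\|\to0$ **if and only if** $\rho_*,\kappa,\beta\to0$.

An estimate $\|R-UR'U^*\|\le\delta$ with $U$ isometric has the usual consequences. The spectra of $R$ and $R'$, with $0$ adjoined, are within Hausdorff distance $\delta$, and so are the essential spectra. Their min–max values differ by at most $\delta$. Spectral projections of isolated parts differ by $O(\delta)$ after conjugation with $U$.

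### 2.3 Models of all orders

Let $\lambda_2(X_v)$ be the first nonzero Neumann eigenvalue of $X_v$, and assume that
$$h:=\max\Big\{\rho_*,\ \sup_v\lambda_2(X_v)^{-1/2}\Big\}<\infty .$$

Let $\mathcal W_v$ be the space of piecewise $H^1$ functions $w$ on $S_v$ such that $Pw=0$ and the jump of $w$ across each port $a$ is a constant $\xi_a(w)$. The jump is the junction trace minus the tube trace. We have
$$\|w\|\le h[w], \tag{4}$$
so $\mathcal W_v$ is a Hilbert space with norm $[\,\cdot\,]$. If $u\in H^1(X)$, then $u^\perp|_{S_v}\in\mathcal W_v$.

Let $\mathcal W_v^0$ be the subspace of functions that vanish on the midsections. For $a\in E_v$ and $F\in L^2(S_v)$, define $\psi_a,\ \Gamma_vF\in\mathcal W_v^0$ by
$$\langle\nabla\phi,\nabla\psi_a\rangle=\xi_a(\phi),\qquad \langle\nabla\phi,\nabla\Gamma_vF\rangle=\langle\phi,F\rangle\qquad(\phi\in\mathcal W_v^0).$$
Put
$$\mathcal K_{v,n}=\operatorname{span}\{\Gamma_v^i\psi_a:\ a\in E_v,\ 0\le i<n\},$$
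$$\mathcal V_n=\{u\in H^1(X):\ u^\perp|_{S_v}\in\mathcal K_{v,n}\text{ for all }v\}.$$
Let $L_n$ be the operator defined by $\mathcal V_n$, and let $R_n=(L_n+1)^{-1}$.

The operator $L_n$ is a quantum graph on $G$ with at most $1+n\deg v$ internal degrees of freedom at $v$. Indeed, an element of $\mathcal V_n$ consists of edge functions $f$ and pairs $(f_v,w_v)\in\mathbb C\oplus\mathcal K_{v,n}$, subject to
$$f|_{I_a}(0)=f_v+\xi_a(w_v)\qquad(a\in E_v).$$
Its energy and squared norm are
$$\int_G|f'|^2p+\sum_v[w_v]^2,\qquad \int_G|f|^2p+\sum_v\big(\mu_v|f_v|^2+\|w_v\|^2\big).$$
The coupling at $v$ is therefore given by finite matrices that depend only on $S_v$.

**Theorem 2.** Suppose that $h\le\frac12$. Let $s\in(0,\infty)$ satisfy $\int_{I_a}dx/\rho(x)\ge s$ for every arm, and put $\theta=1/\sinh(s/2)$. Let $n\ge1$.

(a) We have $0\le R-R_n\le4h^2+\theta^2$.

(b) For $0<\Lambda\le1/(2h^2)$,
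$$\big\|(R-R_n)\mathbf 1_{[0,\Lambda]}(A)\big\|\le\eta:=(2h+\theta)\big((\Lambda h^2)^n+\theta\big).$$

(c) Every point of $\sigma(R)$ or $\sigma(R_n)$ above $(1+\Lambda)^{-1}+2\eta$ lies within $2\eta$ of the other spectrum. The same holds for the essential spectra.

In the standard scaling, $h=O(\varepsilon)$ and $\theta=O(e^{-c/\varepsilon})$. The error is then $O(\varepsilon^2)$ in (a), and $O(\varepsilon^{2n+1})$ in (b) and (c) for fixed $\Lambda$. Taking $n\ge s$ gives exponential accuracy up to energies of order $\varepsilon^{-2}$.

### 2.4 Perturbed and curved tubes

Let $g$ be another metric on $X$, equal to the given one on the junctions. Write
$$d\mathrm{vol}_g=b\,d\mathrm{vol},\qquad |du|_g^2\,d\mathrm{vol}_g=B\nabla u\cdot\nabla\bar u\;d\mathrm{vol}.$$
We call $g$ a *$\tau$-perturbation* if $|b-1|,|B-1|\le\tau\le\frac12$ pointwise. We call it *centred* if, in addition, the cross-sectional means of $b-1$ and $B_{xx}-1$ have modulus at most $\tau^2$.

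Let $R^g$ be the resolvent at $-1$ of the Neumann Laplacian of $g$, transferred to $L^2(X)$ by the unitary map $u\mapsto b^{1/2}u$.

**Theorem 3.**

(a) For a $\tau$-perturbation, $\|R^g-R\|\le C\tau$ with an absolute constant $C$.

(b) Suppose also that the perturbation is centred, the tubes are regular, and $h\le\frac12$. Put $\nu=\tau(\tau+h+\kappa)$. Then there is a unitary $W$ such that
$$\|R^g-WRW^*\|\le C\nu,\qquad \|Wu-u\|\le C\sqrt\nu\,\|u\|_1,$$
where $C=C(d,\ell_0,M)$.

## 3. Proof of Theorem 1

For $F\in L^2(X)$ put $f=R_0F$ and
$$\operatorname{res}_F(\phi)=\langle F,\phi\rangle-\langle f,\phi\rangle_1=\langle RF-f,\phi\rangle_1 .$$
This functional vanishes on $\mathcal V_0$. By (2), $R-R_0\ge0$, and $\delta:=\|R-R_0\|$ is the best constant in
$$|\operatorname{res}_F(\phi)|^2\le\delta\,\|F\|^2\|\phi\|_1^2. \tag{5}$$

### Step 1: the upper bound for $\delta$

We may assume that $\rho_*$ and $\kappa$ are finite. On each arm, $j=pf'$ satisfies $-j'/p=PF-f$. Let $\chi_a$ be the real minimiser for $D_a$. Then
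$$j_a:=j(0)=-\int_{I_a}(j'\chi_a+j\chi_a')\,dx .$$
On an infinite arm there is no term at infinity, because $j\chi_a$ and its derivative are integrable. By Cauchy–Schwarz,
$$|j_a|^2/D_a\le\|PF-f\|_{X_a}^2+\|\nabla f\|_{X_a}^2. \tag{6}$$

Given $\phi\in H^1(X)$, let $c_v$ be the minimiser in (3) for $\phi|_{S_v}$. Put $\zeta_a=\phi_a-c_v$ for $a\in E_v$, and define
$$z=\phi-c_v\ \text{ on }X_v,\qquad z=\phi^\perp+\zeta_a\chi_a\ \text{ on }X_a .$$
The traces of $z$ match at ports and midsections, and $\|z\|_1<\infty$ by (3). Since $z^\perp=\phi^\perp$, we have $\phi-z\in\mathcal V_0$. Therefore
$$\operatorname{res}_F(\phi)=\operatorname{res}_F(z)=\sum_a\Big(\langle F^\perp,\phi^\perp\rangle_{X_a}+j_a\bar\zeta_a\Big)+\sum_v\langle F-f,\phi-c_v\rangle_{X_v}.$$
Now apply Cauchy–Schwarz, (6), (3) and the Poincaré inequality on cross-sections:
$$|\operatorname{res}_F(\phi)|^2\le\big(\|F-f\|^2+[f]^2\big)(\rho_*^2+\kappa)[\phi^\perp]^2 .$$
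Since $\langle F,f\rangle=\|f\|_1^2$, the first factor equals $\|F\|^2-\|f\|_1^2$. By (1) and (5), $\delta\le\rho_*^2+\kappa$.

### Step 2: removing the vertex masses

Assume $\beta<\infty$. By the definition of $N_a$,
$$\sum_v\mu_v|f(v)|^2\le\beta\,\mathfrak k(f).$$
So $\mathcal V_0$ is identified with the form domain of $K$, and $\mathfrak k(f)\le\|f\|_1^2\le(1+\beta)\mathfrak k(f)$ on it.

Let $\Pi$ be the projection of $\mathcal H_0$ onto $\mathcal H_K$, and let $\hat R=\Pi R_0\Pi$ on $\mathcal H_K$. The formula $\langle R_0F,F\rangle=\sup_{f\in\mathcal V_0}|\langle F,f\rangle|^2/\|f\|_1^2$ and its analogue for $K$ give
$$(1+\beta)^{-1}R_K\le\hat R\le R_K,\qquad \|(1-\Pi)R_0^{1/2}\|^2\le\beta. \tag{7}$$
Hence the diagonal blocks of $R_0-R_K$ have norm at most $\beta$, and the off-diagonal blocks have norm at most $\sqrt\beta$. Thus
$$\|R_0-R_K\|\le\beta+\sqrt\beta, \tag{8}$$
which completes (a).

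For $F\in\mathcal H_K$ we have $\|\hat R^{1/2}F\|=\|R_0^{1/2}F\|$. The operator $\hat R$ is injective by (7), so $\hat R^{1/2}$ has dense range. Therefore $U\hat R^{1/2}F=R_0^{1/2}F$ defines an isometry $U:\mathcal H_K\to\mathcal H_0$. It satisfies $U\hat RU^*=R_0^{1/2}\Pi R_0^{1/2}$, so
$$R_0-UR_KU^*=R_0^{1/2}(1-\Pi)R_0^{1/2}-U(R_K-\hat R)U^* .$$
By (7), this is a difference of two operators lying between $0$ and $\beta$. Its norm is thus at most $\beta$. Together with Step 1, this proves the first estimate in (b).

Let $Z=\Pi R_0^{1/2}\Pi$. By (7), $Z^2\le\hat R\le Z^2+\beta$. The square root is operator monotone, so $0\le\hat R^{1/2}-Z\le\sqrt\beta$. The two terms on the right of
$$(U-1)\hat R^{1/2}F=(1-\Pi)R_0^{1/2}F+(Z-\hat R^{1/2})F$$
are orthogonal, so $\|(U-1)\hat R^{1/2}\|^2\le2\beta$. Using $R_K\le(1+\beta)\hat R$, we get $\|(U-1)R_K^{1/2}\|^2\le2\beta(1+\beta)$. This completes (b).

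### Step 3: lower bounds

The upper bounds in (c) follow from (a), since all the resolvents lie between $0$ and $1$.

On each arm put $\chi(x)=(1-2x/\ell_0)_+$. Regularity gives $p(x)\asymp p(0)$ on $\operatorname{supp}\chi$. Testing with $\chi$ and using the one-dimensional trace inequality, we obtain $N_a\asymp D_a\asymp p(0)$.

*Thickness.* Fix a point $x_0$ of an edge. Let $\phi$ be the product of a first nonconstant eigenfunction of $Y_e$ and the tent function on a subinterval of length $\ell_0$ containing $x_0$. Then $R_0\phi=0$ and $\|\phi\|_1^2\lesssim(1+\rho(x_0)^{-2})\|\phi\|^2$. Taking $F=\phi$ in (5) gives $\delta\gtrsim\min\{1,\rho_*^2\}$.

*Resistance.* We may now assume $\rho_*\le1$. Fix $v$ and $u\in H^1(S_v)$ with $[u^\perp]=1$. Let $t$ be the minimum in (3), attained at $c$, and put $\zeta_a=u_a-c$. Minimality gives
$$\int_{X_v}(u-c)+\sum_{a\in E_v}D_a\zeta_a=0. \tag{9}$$

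On each $a\in E_v$ put
$$j=D_a\zeta_a(1-\gamma_ax)\chi,\qquad f(x)=\int_0^xj/p,$$
where $\gamma_a$ is chosen so that $\int_{I_a}j/p=0$. Then $\gamma_a=O(1)$, and $f$ vanishes for $x\ge\ell_0/2$. Extended by zero, $f$ lies in $\mathcal V_0$.

Define two functions supported in $S_v$ by
$$F=\phi_0=u-c\ \text{ on }X_v,\qquad F=f-j'/p,\quad\phi_0=\chi\,(u^\perp+\zeta_a)\ \text{ on }X_a .$$
Then $\phi_0\in H^1(X)$, $\|\phi_0\|_1^2\lesssim1+t$ and $\|F\|^2\lesssim t$. For every $\phi\in H^1(X)$, integration by parts gives
$$\langle F,\phi\rangle-\langle f,\phi\rangle_1=\langle u-c,\phi\rangle_{X_v}+\sum_{a\in E_v}D_a\zeta_a\bar\phi_a .$$
By (9) this vanishes for $\phi\in\mathcal V_0$, so $f=R_0F$. For $\phi=\phi_0$ it equals $t$. Hence (5) gives $t^2\lesssim\delta\,t(1+t)$.

Taking the supremum over $u$ and $v$ yields $\delta\gtrsim\min\{1,\kappa\}$. This proves the first part of (c).

*Volume.* Put $\delta_K=\|R-R_K\|$ and $F=\mathbf 1_{X_v}$. Since $R_KF=0$, we have $\|RF\|\le\delta_K\sqrt{\mu_v}$.

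Let $\phi=1$ on $X_v$ and $\phi=0$ outside $S_v$. On each $a\in E_v$ let $\phi=1+\int_0^xj/p$, where $j$ is the multiple of $x\chi$ with $\int_{I_a}j/p=-1$. Because $j(0)=0$, we have $\phi\in\operatorname{dom}A$, with $A\phi=-j'/p$ on these arms and $A\phi=0$ elsewhere. Consequently
$$\mu_v=\langle RF,(A+1)\phi\rangle\lesssim\delta_K\sqrt{\mu_v}\Big(\mu_v+\sum_{a\in E_v}N_a\Big)^{1/2}.$$
It follows that $\delta_K\gtrsim\min\{1,\sqrt\beta\}$.

If $\beta\ge1$, we are done. If $\beta<1$, then (8) gives $\delta\le\delta_K+2\sqrt\beta\lesssim\delta_K$, and the second part of (c) follows from the first. ∎

## 4. Proof of Theorem 2

Let $\mathcal W$, $\mathcal W^0$ and $\mathcal K_n$ be the Hilbert sums over $v$ of $\mathcal W_v$, $\mathcal W_v^0$ and $\mathcal K_{v,n}$, with norm $[\,\cdot\,]$. Let $Q$ and $Q_n$ be the orthogonal projections of $\mathcal W$ onto $\mathcal W^0$ and $\mathcal K_n$. Put $\Gamma=\bigoplus_v\Gamma_v$. By (4) and the definitions,
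$$[\Gamma F]\le h\|F\|,\qquad \Gamma F=\Gamma F^\perp,\qquad \Gamma\mathcal K_n\subset\mathcal K_{n+1}. \tag{10}$$

### Step 1: an identity

We claim that
$$Qu^\perp-\Gamma Au\in\mathcal K_1\qquad\text{for }u\in\operatorname{dom}A. \tag{11}$$
Let $\phi\in\mathcal W^0$ be orthogonal to $\mathcal K_1$. Then all its jumps vanish, so $\phi\in H^1(X)$. By (1),
$$\langle\nabla u^\perp,\nabla\phi\rangle=\langle\nabla u,\nabla\phi\rangle=\langle Au,\phi\rangle=\langle\nabla\Gamma Au,\nabla\phi\rangle ,$$
which proves (11).

### Step 2: an approximation lemma

Let $u\in H^1(X)$ and $n\ge1$. Suppose that $y\in\mathcal W$ has no jumps at the ports and that $u^\perp-y\in\mathcal W^0$. We claim that there is $k\in\mathcal K_n$ with
$$Pu+k\in\mathcal V_n,\qquad [u^\perp-k]^2\le[y]^2+[(Q-Q_n)u^\perp]^2. \tag{12}$$

Take $k=Q_n(u^\perp-y)$. Every $\psi_a$ lies in $\mathcal K_n$, so $k$ has the same jumps as $u^\perp-y$, and hence as $u^\perp$. It also vanishes on the midsections. Therefore $Pu+k\in\mathcal V_n$. The estimate follows from the orthogonal decomposition
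$$u^\perp-k=(1-Q+Q_n)y+(Q-Q_n)u^\perp .$$
By (4), we also have
$$\operatorname{dist}_{H^1}(u,\mathcal V_n)^2\le(1+h^2)[u^\perp-k]^2. \tag{13}$$

### Step 3: a weighted estimate

Let $\omega=0$ on the junctions, and on each arm let
$$\omega(x)=\sinh\Big(\tfrac12\min\Big\{s,\int_0^x\frac{dt}{\rho(t)}\Big\}\Big).$$
Then $\omega$ is bounded and continuous, $\theta\omega=1$ on the midsections, and $4\omega'^2\le(1+\omega^2)/\rho^2$.

Let $\mathcal Z\subset\mathcal W$ be the closed subspace of all $z\in H^1(X)$ that satisfy $Pz=0$ and vanish on the junctions.

Suppose that $w\in\mathcal W$ has matching traces at the midsections. The Poincaré inequality on cross-sections shows that $\omega w,\omega^2w\in\mathcal Z$ and
$$4\|\omega'w\|^2\le[w]^2+[\omega w]^2. \tag{14}$$
Insert this into the identity $[\omega w]^2=\operatorname{Re}\langle\nabla w,\nabla(\omega^2w)\rangle+\|\omega'w\|^2$. The result is
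$$3[\omega w]^2\le4\operatorname{Re}\langle\nabla w,\nabla(\omega^2w)\rangle+[w]^2. \tag{15}$$

### Step 4: proof of (a)

Let $u=RF$ with $\|F\|=1$. Then $\|Au\|\le1$ and $[u]\le\frac12$. Write $u^\perp=w_1+w_2$, with $w_1\in\mathcal Z$ and $w_2$ orthogonal to $\mathcal Z$ in $\mathcal W$.

We have $[w_1]^2=\langle Au,w_1\rangle\le h[w_1]$. For $w=w_2$, the inner product in (15) vanishes. Thus
$$[w_1]\le h,\qquad \sqrt3\,[\omega w_2]\le[w_2]\le[u^\perp]. \tag{16}$$

Apply Step 2 with $y=w_1+\theta\omega w_2$. By (16), $[y]^2\le2h^2+\theta^2/6$. By (10) and (11), $[(Q-Q_n)u^\perp]\le[\Gamma Au]\le h$. So (2), (12) and (13) give
$$0\le\langle(R-R_n)F,F\rangle\le\tfrac54\big(3h^2+\theta^2/6\big)\le4h^2+\theta^2 .$$

### Step 5: proof of (b)

Put $E_\Lambda=\mathbf 1_{[0,\Lambda]}(A)$ and $q=\Lambda h^2\le\frac12$. The set
$$\mathcal B=\{u\in\operatorname{ran}E_\Lambda:\ [u]\le1\}$$
is invariant under $A/\Lambda$.

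Let $m=\sup_{u\in\mathcal B}[\omega u^\perp]$. It is finite, because $\omega$ and $\rho\omega'$ are bounded. For $u\in\mathcal B$, inequality (4) gives
$$|\langle\nabla u^\perp,\nabla(\omega^2u^\perp)\rangle|=|\langle\omega(Au)^\perp,\omega u^\perp\rangle|\le qm^2 .$$
Then (15) gives $3m^2\le4qm^2+1$, so $m\le1$. For $u\in\mathcal B$ we can therefore use $y=\theta\omega u^\perp$ in Step 2, with $[y]\le\theta$.

We show by induction on $n\ge0$ that every $u\in\mathcal B$ admits $k\in\mathcal K_n$ with
$$[u^\perp-k]^2\le q^{2n}+\tfrac43\theta^2, \tag{17}$$
and with $Pu+k\in\mathcal V_n$ if $n\ge1$.

For $n=0$ take $k=0$. For the induction step, choose $k'\in\mathcal K_n$ satisfying (17) for $Au/\Lambda$. By (10) and (11),
$$(Q-Q_{n+1})u^\perp=\Lambda(Q-Q_{n+1})\Gamma\big((Au/\Lambda)^\perp-k'\big).$$
The norm of $\Gamma$ on $\mathcal W$ is at most $h^2$. So Step 2 provides $k\in\mathcal K_{n+1}$ with $Pu+k\in\mathcal V_{n+1}$ and
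$$[u^\perp-k]^2\le\theta^2+q^2\big(q^{2n}+\tfrac43\theta^2\big)\le q^{2n+2}+\tfrac43\theta^2 .$$

If $F\in\operatorname{ran}E_\Lambda$ and $\|F\|=1$, then $2RF\in\mathcal B$. Hence (2), (13) and (17) give
$$\|(R-R_n)^{1/2}E_\Lambda\|\le q^n+\theta .$$
By (a), $\|(R-R_n)^{1/2}\|\le2h+\theta$. Multiplying the two bounds proves (b).

### Step 6: proof of (c)

Let $\tilde R=RE_\Lambda+(1-E_\Lambda)R_n(1-E_\Lambda)$. Then
$$\tilde R-R_n=(R-R_n)E_\Lambda+E_\Lambda(R-R_n)(1-E_\Lambda),$$
which has norm at most $2\eta$.

Since $0\le R_n\le R$, both $\tilde R$ and $R$ are at most $(1+\Lambda)^{-1}$ on $\operatorname{ran}(1-E_\Lambda)$. They coincide on $\operatorname{ran}E_\Lambda$. So they have the same spectrum and the same essential spectrum above $(1+\Lambda)^{-1}$. A self-adjoint perturbation of norm at most $2\eta$ moves each of these sets by at most $2\eta$, which proves (c). ∎

## 5. Proof of Theorem 3

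Let $T$ be the inverse of the operator in $L^2(X)$ with form $\langle u,\phi\rangle_1+\mathfrak e(u,\phi)$, where
$$\mathfrak e(u,\phi)=\langle(B-1)\nabla u,\nabla\phi\rangle+\langle(b-1)u,\phi\rangle .$$
Then $R^g=b^{1/2}Tb^{1/2}$. Since $|\mathfrak e(u,\phi)|\le\tau\|u\|_1\|\phi\|_1$, we have $(1+\tau)^{-1}R\le T\le(1-\tau)^{-1}R$. This proves (a).

For (b), splitting $u=Pu+u^\perp$ and using centredness and (4) gives
$$|\langle(b-1)u,u\rangle|\le(\tau^2+3\tau h)\|u\|_1^2\qquad(u\in H^1(X)). \tag{18}$$

We next show that $\|T-R\|\le C\nu$. Let $\|F\|=1$ and $u=RF$. Subtracting the weak equations for $TF$ and $u$ gives $\|TF-u\|_1\le2\tau$, and
$$\langle(R-T)F,F\rangle=\mathfrak e(u,TF)=\mathfrak e(u,u)+O(\tau^2).$$
Put $f=Pu$. By (1), (2) and Theorem 1(a), $[u^\perp]^2\le h^2+\kappa$. Centredness then gives
$$|\langle(B-1)\nabla u,\nabla u\rangle|\le\tau^2+2\tau\int_{\rm tubes}|f'|\,|\nabla u^\perp|+\tau(h^2+\kappa).$$
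In view of (18), it remains to bound the integral by $C(h+\kappa)$.

Use the decomposition $u^\perp=w_1+w_2$ of Section 4, with $s=\ell_0/(2h)$. By (16), the contribution of $w_1$ is at most $h$. By (14) and (16),
$$\|(1+\omega^2)^{1/2}\nabla w_2\|^2\le C(h^2+\kappa).$$

On the edges, $-(pf')'/p=PAu$. The one-dimensional Sobolev inequality for $pf'$ and regularity give, on each arm,
$$\sup_{x\le\ell_0/2}p|f'|^2\le C\big(\|f'\|_{X_a}^2+\|Au\|_{X_a}^2\big).$$
Moreover $1+\omega^2\ge\frac14\exp(\min\{x,\ell_0/2\}/h)$. Summing over the arms,
$$\|(1+\omega^2)^{-1/2}f'\|^2\le C\big(h+e^{-\ell_0/(2h)}\big)\le Ch .$$
So the contribution of $w_2$ is at most $C\sqrt{h(h^2+\kappa)}\le C(h+\kappa)$. This proves $\|T-R\|\le C\nu$.

Now let $T_1=T^{1/2}bT^{1/2}$. By (18), $\|T_1-T\|\le C\nu$. The operator $b^{1/2}T^{1/2}$ is injective with dense range, so its polar decomposition $b^{1/2}T^{1/2}=WT_1^{1/2}$ has $W$ unitary. Then $R^g=WT_1W^*$, which gives the first estimate.

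Finally, each of $T_1^{1/2}$, $T^{1/2}$ and $b^{1/2}T^{1/2}$ is within $C\sqrt\nu$ of $R^{1/2}$. Hence $\|(W-1)R^{1/2}\|\le C\sqrt\nu$, which is the second estimate. ∎

## 6. Rates

### 6.1 Post's class

Assumptions (G1)–(G7) of [P1] provide the following.

- The degrees are bounded and the edge lengths are bounded below.
- The reference tubes have a fixed cross-section with radius $\varepsilon r_e(x)$. The $r_e$ are uniformly bounded above, and uniformly bounded below near the vertices.
- The true metric $g$ is a $\tau$-perturbation, with $\tau=\tau(\varepsilon)\to0$.
- The junction metrics satisfy $c\varepsilon^2g_v\le g_{\varepsilon,v}\le C\varepsilon^{2\alpha}g_v$, where $(d-1)/d<\alpha\le1$.
- The unscaled junctions $(X_v,g_v)$ have uniformly bounded volumes, Poincaré constants and port trace constants. The last bound is [P1, Lemma 2.9].

Put $\gamma=\alpha d-d+1\in(0,\alpha]$. The proof in [P1] gives the error $O(\tau+\varepsilon^{\gamma/2})$.

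**Corollary 4.** Under these assumptions,
$$\|R^g-UR_KU^*\|=O(\tau+\varepsilon^\gamma),\qquad \|R^g-R_1\|=O(\tau+\varepsilon^{\alpha+\gamma}).$$

*Proof.* We have $\rho_*=O(\varepsilon)$, $N_a\asymp D_a\asymp\varepsilon^{d-1}$ and $\mu_v=O(\varepsilon^{\alpha d})$. Hence $\beta=O(\varepsilon^\gamma)$.

Let $t_1^2,\dots,t_d^2$ be the eigenvalues of $g_{\varepsilon,v}$ relative to $g_v$. The coefficients of the Dirichlet integral relative to $g_v$ are
$$t_i^{-1}\prod_{j\ne i}t_j\gtrsim\varepsilon^{d-1-\alpha}.$$
So the unscaled energy $\mathcal E$ of $u$ on $X_v$ is at most $C\varepsilon^{\alpha-d+1}\|\nabla u\|_{X_v}^2$. If $c$ is the unscaled mean of $u$, then
$$\|u-c\|_{X_v}^2\lesssim\varepsilon^{\alpha d}\mathcal E,\qquad \sum_{a\in E_v}D_a|u_a-c|^2\lesssim\varepsilon^{d-1}\mathcal E .$$
Thus $\kappa=O(\varepsilon^\alpha)$ and $h^2=O(\varepsilon^{\alpha+\gamma})$. We may also take $s\asymp1/\varepsilon$. Now apply Theorems 1(b), 2(a) and 3(a). ∎

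**Curved networks.** The planar networks of [P1, §3.1] have $\alpha=1$ and $\tau=O(\varepsilon)$, so Corollary 4 improves their error from $\varepsilon^{1/2}$ to $\varepsilon$.

We can gain a further order if their widths $r$ are bounded below. Parametrise each strip by arclength $x$ over its true length and by $y\in[-\frac12,\frac12]$. The Euclidean metric has the orthonormal coframe
$$b\,dx,\qquad \varepsilon r\,dy+\varepsilon r'y\,dx,\qquad\text{where } b=1+\varepsilon\,\mathsf k(x)\,r(x)\,y$$
and $\mathsf k$ is the signed curvature. Here $\mathsf k$, $r$ and $r'$ are bounded, so the tubes are regular. Since $B_{xx}=1/b$ and $y$ has mean zero, this is a centred perturbation with $\tau=C\varepsilon$. Theorems 2(a) and 3(b) give
$$\|R^g-WR_1W^*\|=O(\varepsilon^2).$$

### 6.2 Arbitrarily short edges

**Corollary 5.** Let all $r_e$ be constant. Suppose that each junction, together with the end sections of its tubes, is uniformly bi-Lipschitz to one of finitely many models scaled by a factor $\varepsilon_v\le1$. Let $\ell_v$ be the minimum of $1$ and the lengths of the edges at $v$. Then
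$$\|R-UR_KU^*\|\le C\sup_v\frac{\varepsilon_v}{\ell_v}$$
whenever the supremum is finite.

*Proof.* For $a\in E_v$ we have
$$\rho\lesssim\varepsilon_v,\qquad N_a\gtrsim\varepsilon_v^{d-1}\ell_v,\qquad D_a\lesssim\varepsilon_v^{d-1}/\ell_v,\qquad \mu_v\lesssim\varepsilon_v^d .$$
By scaling, the mean $c$ of $u$ on $X_v$ satisfies
$$\|u-c\|_{X_v}^2\lesssim\varepsilon_v^2\|\nabla u\|_{X_v}^2,\qquad |u_a-c|^2\lesssim\varepsilon_v^{2-d}\|\nabla u\|_{X_v}^2 .$$
So $\rho_*^2+\kappa+\beta\lesssim\sup_v\varepsilon_v/\ell_v$, and Theorem 1(b) applies. ∎

For example, a self-similar tree with tube radii $\varepsilon\ell_e$ has error $O(\varepsilon)$, although $\inf\ell_e=0$.

### 6.3 Resonant junctions

In the setting of [CEK, CW], the tubes are straight and the junctions have size $\varepsilon^{1-1/d}$. With uniformly bounded Poincaré constants after rescaling, we have $h=O(\varepsilon^{1-1/d})$ and $\theta=O(e^{-c/\varepsilon})$. Theorem 2(a) gives
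$$\|R-R_1\|=O(\varepsilon^{2-2/d}),$$
which is $O(\varepsilon^{4/3})$ in dimension three. Theorem 2(b) gives any prescribed power of $\varepsilon$ at bounded energies. This is consistent with the sharpness statement in [CEK], which concerns a model with one degree of freedom per vertex.

## 7. Optimality

Consider regular tubes in the standard scaling, with junction volumes of order $\varepsilon^d$. Then $\beta\asymp\varepsilon$, and Theorem 1(c) gives $\|R-R_K\|\asymp\varepsilon^{1/2}$. So Post's rate is exact for his identification, and changing the identification in Theorem 1(b) is necessary. The next result shows that no choice of isometry improves our rates $\varepsilon$ and $\varepsilon^2$.

**Proposition 6.**

(a) For each integer $m\ge1$ and each $\varepsilon\le1/m$, there is a manifold as in Corollary 5, with $\varepsilon_v=\varepsilon$ and $\ell_v=1/m$, such that
$$\|R-JR_KJ^*\|\ge c\,m\varepsilon$$
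for every isometry $J$. Here $c>0$ is an absolute constant.

(b) Fix a compact graph $G$ and an integer $m\ge0$. Let the tubes be cylinders with $\rho(x)\equiv\rho$, and let the junctions be arbitrary. Let $L\ge0$ be any self-adjoint operator in $\mathcal H_K\oplus\mathbb C^m$ that extends $-d^2/dx^2$ on the test functions of the open edges. If $\rho\le\rho_0(G,m)$, then for every isometry $J$,
$$\|R-J(L+1)^{-1}J^*\|\ge\rho^2/8 .$$

*Proof.* In both cases the norm is at least the difference between the $k$-th largest eigenvalues of the two resolvents, for every $k$.

(a) Let $G$ be a cycle with $m$ edges of length $1/m$. Use tubes with cross-section $\varepsilon Y$ and junctions $[0,\varepsilon]\times\varepsilon Y$. Then $X$ is the product of $\varepsilon Y$ and a circle of length $1+m\varepsilon$. Thus $\lambda_2(A)\le4\pi^2/(1+m\varepsilon)^2$, whereas $\lambda_2(K)=4\pi^2$.

(b) Let $|G|$ be the total length of $G$. The resolvent of $L$ agrees with that of the Dirichlet Laplacian on the edges, extended by the zero operator on $\mathbb C^m$, on a subspace of codimension $2|E|+m$. So $L$ has at most
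$$\frac{3|G|}{\pi\rho}+2|E|+2m$$
eigenvalues in $[0,9/\rho^2]$.

For $A$, use Dirichlet bracketing on the tubes, with the transverse eigenvalues $0$ and $\rho^{-2}$. This shows that $A$ has at least
$$\frac{(2+\sqrt3)|G|}{\pi\rho}-2|E|$$
eigenvalues in $[0,4/\rho^2]$.

Since $2+\sqrt3>3$, for small $\rho$ there is $k$ with $\lambda_k(A)\le4/\rho^2$ and $\lambda_k(L)>9/\rho^2$. The norm is then at least
$$\frac{\rho^2}{4+\rho^2}-\frac{\rho^2}{9+\rho^2},$$
which exceeds $\rho^2/8$ for small $\rho$. ∎

Part (b) applies to each $L_n$. The energy cut-off in Theorem 2(b) is therefore necessary for any order beyond $\varepsilon^2$.
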